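\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}

\title{Heat invariants for polygons by continuation in the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of E.~U\c{c}ar's formulas for all Dirichlet heat
invariants of a hyperbolic polygon and, more generally, of a geodesic polygon
in any complete surface of constant curvature. All angles in $(0,2\pi]$ are
allowed, as are holes and slits. The contributions of the interior, the edges
and the vertices are holomorphic in the curvature, and this forces their
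asymptotic expansions to persist when the curvature changes sign. For positive
curvature the expansions are read off from the eigenvalues of a spherical lune.
No formula for a hyperbolic or Euclidean heat kernel is needed.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a relatively compact domain in a Riemannian surface, with
Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\dots$. Since M.~Kac's article
\cite{Kac}, much of what is known about the geometric content of these numbers
has come from the heat trace
\[
Z_\Omega(t)=\sum_{j=1}^\infty e^{-\lambda_jt},\qquad t>0.
\]
The coefficients of its expansion as $t\searrow0$ are called \emph{heat
invariants}. As a rule only the first few can be computed. Geodesic polygons of
constant curvature $\kappa$ are an exception. If the angles are
$\gamma_1,\dots,\gamma_M$, then
\begin{equation}\label{eq:main}
e^{-\kappa t/4}Z_\Omega(t)\sim
\frac{|\Omega|}{4\pi t}\sum_{k=0}^\infty\frac{B_{2k}(\frac12)}{k!}(-\kappa t)^k
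-\frac{|\partial\Omega|}{8\sqrt{\pi t}}
+\sum_{i=1}^M\sum_{k=0}^\infty c_k(\gamma_i)(-\kappa t)^k .
\end{equation}
Here $B_k(x)$ are the Bernoulli polynomials, defined by
$ue^{xu}/(e^u-1)=\sum_kB_k(x)u^k/k!$, we write $B_k=B_k(0)$, and
\begin{equation}\label{eq:ck}
c_k(\gamma):=\sum_{j=1}^{k+1}\binom{2k+2}{2j}
\frac{B_{2k+2-2j}(\frac12)\,B_{2j}}{4\,(k+1)!\,(2k+1)}\cdot
\frac{\pi^{2j}-\gamma^{2j}}{\pi\gamma^{2j-1}} .
\end{equation}
For polygons in the hyperbolic plane this is the main theorem of U\c{c}ar's
thesis \cite[Theorem~3.32]{Ucar}. He obtained the general case
\cite[Corollary~3.37]{Ucar} by combining it with the earlier Euclidean and
spherical results of \cite{BS} and \cite{Watson}.

Our aim is a simpler proof of \eqref{eq:main} in the same generality (see
Theorem~\ref{thm:main} and Corollary~\ref{cor:hyp}), which assumes none of
these three results. The difficult part of the known proof is the analysis of
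the heat kernel of a hyperbolic wedge. We replace it by two observations:
\begin{itemize}
\item A localised heat trace extends holomorphically to complex $\kappa$, where
it is $O(t^{-2})$. This follows from a Neumann series
(see Lemma~\ref{lem:holo}).
\item If such a function has an asymptotic expansion for $\kappa>0$ whose
coefficients are polynomials in $\kappa$, then it has the same expansion for
$\kappa\le0$. This follows from the sub-mean value inequality
(see Lemma~\ref{lem:cont}).
\end{itemize}
The only computation left takes place on the sphere, and it amounts to summing
geometric series.

Section~\ref{sec:prelim} contains the locality of the heat kernel and two
general lemmas on asymptotic expansions. In Section~\ref{sec:poly} we define
polygons, describe the earlier work, and prove \eqref{eq:main}.

\section{Preliminaries}\label{sec:prelim}

All asymptotic statements refer to $t\searrow0$. We write $f\approx g$ if
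$f-g=O(t^n)$ for every $n$.

\subsection{Background on heat kernels}

Let $N$ be a complete Riemannian surface with distance $d$ and open discs
$B_\delta(x)$. For an open set $U\subset N$, let $K_U(x,y;t)$ be the heat kernel
of the non-negative Dirichlet Laplacian, whose form domain is $H^1_0(U)$. If
$U$ is relatively compact, then $Z_U(t)=\int_UK_U(x,x;t)\,dA$. We use the
following textbook facts (see \cite[Chapters VII, VIII]{Chavel} and
\cite[Chapter~9]{Grigoryan}).
\begin{itemize}
\item[(H1)] If $V\subset U$, then $0\le K_V\le K_U$. Moreover $K_U=\sup_VK_V$,
where $V$ runs through the smoothly bounded open sets with compact closure in
$U$. For such $V$, the function $K_V(\cdot,x;\cdot)$ extends continuously by
zero to $\partial V\times(0,\infty)$.
\item[(H2)] Extend all heat kernels by zero for $t\le0$. Then $K_N$ is smooth on
$\{x\ne y\}\times\mathbb R$, and for $x\in U$ the function
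$(K_N-K_U)(\cdot,x;\cdot)$ is continuous on $U\times\mathbb R$.
\end{itemize}
They give a standard form of Kac's principle of not feeling the boundary.

\begin{lemma}\label{lem:local}
Let $C\subset N$ be compact and $\delta>0$. Then
$K_U(x,x;t)\approx K_{U\cap B_\delta(x)}(x,x;t)$, uniformly over all open
$U\subset N$ and $x\in U\cap C$.
\end{lemma}

\begin{proof}
Let $\eta(t)\ge0$ be the supremum of $K_N(y,x;s)$ over $x\in C$,
$d(x,y)=\delta/2$ and $0<s\le t$. By (H2) and Taylor's theorem, $\eta\approx0$.
Take $V\ni x$ as in (H1) and put $G:=V\cap B_{\delta/2}(x)$. The function
\[
f(y,s):=K_V(y,x;s)-K_{U\cap B_\delta(x)}(y,x;s)
\]
solves the heat equation in $G$. By (H1) and (H2) it is continuous on
$\overline G\times[0,t]$ and vanishes for $s=0$. At a point of $\partial G$ we
have $f\le0$ if the point lies on $\partial V$, and $f\le\eta(t)$ otherwise.
The maximum principle gives $f(x,t)\le\eta(t)$. Taking the supremum over $V$,
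we obtain $0\le K_U(x,x;t)-K_{U\cap B_\delta(x)}(x,x;t)\le\eta(t)$.
\end{proof}

Thus, up to a uniform error $\approx0$, the value $K_U(x,x;t)$ depends only on
the component of $U\cap B_\delta(x)$ which contains $x$, regarded as a
Riemannian surface with base point $x$.

\subsection{Two lemmas on asymptotic expansions}

Throughout, $\varepsilon:=\frac1{100}$ and
$D:=\{\kappa\in\mathbb C:|\kappa|<\varepsilon\}$.

\begin{definition}
A function $F:D\times(0,1]\to\mathbb C$ is \emph{admissible} if $F(\kappa,t)$ is
holomorphic in $\kappa$ for each $t$, and $t^2F(\kappa,t)$ is bounded.
\end{definition}

The first lemma is a variant of the classical two-constants theorem (see
\cite[Section~4.3]{Ransford}). Its hypothesis requires no uniformity in
$\kappa$.

\begin{lemma}\label{lem:cont}
Let $F$ be admissible and let $q_{-2},q_{-1},\dots$ be polynomials. If
\[
F(\kappa,t)\sim\sum_{j\ge-2}q_j(\kappa)\,t^{j/2}
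\]
holds for each $\kappa\in(0,\varepsilon)$, then it holds for each
$\kappa\in(-\varepsilon,\varepsilon)$.
\end{lemma}

\begin{proof}
Fix $\kappa_0\in(-\varepsilon,0]$ and $\varepsilon'$ with
$|\kappa_0|<\varepsilon'<\varepsilon$. Let $\phi$ map the unit disc conformally
onto the slit disc $\{|\kappa|<\varepsilon'\}\setminus
[\varepsilon'/2,\varepsilon')$, with $\phi(0)=\kappa_0$. The slit disc has
locally connected boundary, so by Carath\'eodory's theorem $\phi$ extends
continuously to the unit circle and maps it onto that boundary. The set $I$ of
points of the circle which are mapped into $(\varepsilon'/2,\varepsilon')$ is
non-empty and open. Hence $\theta:=\sigma(I)>0$, where $\sigma$ is normalised
arc length.

Given $n\in\mathbb N$, put
\[
G_t(\kappa):=c\,t^2\Bigl(F(\kappa,t)-\sum_{j<2n}q_j(\kappa)t^{j/2}\Bigr),
\]
with $c>0$ so small that $|G_t|\le1$ on $D$ for all $t\le1$. The sub-mean value
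inequality for $\log|G_t\circ\phi|\le0$ gives
$\log|G_t(\kappa_0)|\le\int_I\log|G_t\circ\phi|\,d\sigma$. Divide by
$\log t<0$. The integrand becomes non-negative, and by hypothesis
$G_t\circ\phi=O(t^n)$ at each point of $I$. Fatou's lemma yields
\[
\liminf_{t\searrow0}\frac{\log|G_t(\kappa_0)|}{\log t}\ \ge\
\int_I\liminf_{t\searrow0}\frac{\log|G_t\circ\phi|}{\log t}\,d\sigma\ \ge\
\theta n .
\]
Therefore $F(\kappa_0,t)-\sum_{j<2n}q_j(\kappa_0)t^{j/2}=O(t^{\theta n/2-2})$.
Since $n$ is arbitrary and $\theta$ does not depend on it, the expansion holds
at $\kappa_0$.
\end{proof}

The second lemma is the familiar passage from the trace of
$e^{-u\sqrt\Delta}$ to that of $e^{-t\Delta}$.

\begin{lemma}\label{lem:gauss}
Let $\omega_j>0$. Suppose that $P(u):=\sum_je^{-\omega_ju}$ converges for
$\Re u>0$ and is given there, for small $|u|$, by a convergent Laurent series
$\sum_{k\ge-2}p_ku^k$. Then
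\[
\sum_je^{-\omega_j^2t}\sim\frac{p_{-2}}{2t}+\frac{\sqrt\pi\,p_{-1}}{2\sqrt t}
+\sum_{k=0}^\infty\frac{(2k)!}{k!}\,p_{2k}\,(-t)^k .
\]
\end{lemma}

\begin{proof}
For a function $f$ on the line $z=1+iy$, put
$\langle f\rangle:=(4\pi)^{-1/2}\int_{\mathbb R}f(z)e^{z^2/4}\,dy$. The Gaussian
integral gives $\langle e^{-sz}\rangle=e^{-s^2}$ for $s\in\mathbb R$. Hence, by
absolute convergence,
\[
\sum_je^{-\omega_j^2t}=\langle P(z\sqrt t)\rangle .
\]
Differentiating $\langle e^{-sz}\rangle=e^{-s^2}$ at $s=0$, and integrating it
over $(0,\infty)$ against $ds$ and $s\,ds$, we find
\[
\langle z^{2k}\rangle=(-1)^k\frac{(2k)!}{k!},\quad
\langle z^{2k+1}\rangle=0\quad(k\ge0),\qquad
\langle z^{-1}\rangle=\frac{\sqrt\pi}2,\quad\langle z^{-2}\rangle=\frac12 .
\]
To justify termwise integration, it suffices to show for $n\ge0$, $t\le1$ and
$u=z\sqrt t$ that
\[
P(u)-\sum_{k<n}p_ku^k=O\bigl(t^{n/2}|z|^{n+2}\bigr).
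\]
This is clear if $|u|\le u_0$, for a small constant $u_0>0$. If $|u|>u_0$, the
finite sum is $O(|u|^n)$, and
$|P(u)|\le P(\sqrt t)\le Ct^{-1}\le Ct^{-1}(|u|/u_0)^{n+2}$.
\end{proof}

\section{Heat invariants for polygons}\label{sec:poly}

We adopt the notion of polygon used in \cite{Ucar}.

\begin{definition}
Let $N$ be a complete Riemannian surface of constant curvature $\kappa$. A
relatively compact domain $\Omega\subset N$ is a \emph{polygon of curvature
$\kappa$} if $\partial\Omega$ is a finite, possibly empty, union of geodesic
segments. It is a \emph{hyperbolic polygon} if $N=\mathbb H^2$.

A point $P\in\partial\Omega$ is a \emph{vertex} unless $\partial\Omega$ meets
some small disc about $P$ in exactly one diameter. The \emph{edges} are the
components of the rest of $\partial\Omega$. A small disc about a vertex meets
$\Omega$ in one or more disjoint sectors, and the openings
$\gamma_1,\dots,\gamma_M\in(0,2\pi]$ of all these sectors are the
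\emph{angles} of $\Omega$. We write $|\Omega|$ for the area and
$|\partial\Omega|$ for the total length of the edges, where an edge counts
twice if $\Omega$ lies on both of its sides.
\end{definition}

Before turning to the proof, we describe how it relates to earlier work.
Euclidean polygons were treated by M.~van den Berg and S.~Srisatkunarajah
\cite{BS}, who used Kac's principle and D.\,B.~Ray's formula for the Green's
function of a wedge. S.~Watson \cite{Watson} treated spherical polygons by
means of the eigenvalues of a lune, which are found in \cite{Gromes}.
U\c{c}ar \cite{Ucar} constructed a hyperbolic analogue of Ray's formula from
associated Legendre functions, and then integrated it and inverted a Laplace
transform. A quicker calculation of the corresponding term for a hyperbolic
cone is known in the physics literature; see \cite[Section~2]{BT} and the
references there. It starts from the heat kernel of $\mathbb H^2$ and
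Sommerfeld's contour integral. To prove \eqref{eq:main} along those lines one
must also identify the resulting wedge kernel with the Dirichlet heat kernel,
estimate it away from the vertex, and evaluate the edge terms.

That hyperbolic and spherical heat invariants agree up to sign is classical for
closed manifolds \cite{CW}. For vertices, U\c{c}ar observed it by comparing his
formulas with Watson's. For angles $\pi/k$ he also explained it through
orbifold theory, and so derived the hyperbolic coefficients from the spherical
ones \cite[Section~4.3]{Ucar}. That argument is the closest precedent for ours.
As D.~Schueth points out in \cite[Section~1]{Schueth}, rescaling alone cannot
give the relation, because it preserves the sign of $\kappa$. What we add, and
have not seen elsewhere, is the transfer for all angles by
Lemmas~\ref{lem:cont} and~\ref{lem:holo}. The latter uses standard analytic
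perturbation theory in the spirit of \cite{Kato}. The decomposition in
Section~\ref{sec:decomp} follows \cite{Kac,BS,Ucar}. The expansions in
Section~\ref{sec:lune} are those of \cite{Watson}, and the use of generating
functions for them is known from the work of Chang and Dowker \cite{CD} on
angles $\pi/k$.

\subsection{Model domains and complex curvature}

We fix two kinds of plane domains and equip them with metrics
$w_\kappa\,(dx_1^2+dx_2^2)$:
\begin{align*}
W_\gamma&:=\{0<|x|<2,\ 0<\arg x<\gamma\},
& w_\kappa&:=(1+\kappa|x|^2/4)^{-2},\\
R&:=(-2,2)\times(0,2), & w_\kappa&:=\cosh^{-2}(\sqrt\kappa\,x_2).
\end{align*}
In both cases $w_\kappa$ is a holomorphic function of $\kappa\in D$ with values
in $L^\infty$, and $|w_\kappa-1|\le\frac12$. For real $\kappa$ these are
stereographic and Mercator coordinates on the simply connected complete surface
$M_\kappa$ of curvature $\kappa$. Thus $S_\gamma:=W_\gamma\cap\{|x|<1\}$ and
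$W_\gamma$ are geodesic sectors of angle $\gamma$, with radii $r<r'<3$ which
depend only on $\kappa$. The lower side of $R$ is a geodesic with arc length
$x_1$, and the vertical lines are geodesics perpendicular to it.

Let $R_0:=(0,1)\times(\frac12,1)$ and $R_1:=(0,1)\times(0,1)$. For real
$\kappa\in D$ we define the following functions of $(\kappa,t)$, where heat
kernels and areas refer to the above metrics:
\begin{align*}
a&:=\frac1{|R_0|}\int_{R_0}K_R(x,x;t)\,dA,&
b&:=\int_{R_1}\bigl(K_R(x,x;t)-a\bigr)\,dA,\\
J_\gamma&:=\int_{S_\gamma}\bigl(K_{W_\gamma}(x,x;t)-a\bigr)\,dA,&
v_\gamma&:=J_\gamma-J_\pi .
\end{align*}
We will see that $a$, $b$ and $v_\gamma$ are the contributions of a unit of
area, a unit of perimeter and an angle $\gamma$.

\begin{lemma}\label{lem:holo}
The functions $a$, $b$ and $v_\gamma$ extend to admissible functions.
\end{lemma}

\begin{proof}
The areas which occur are integrals of $w_\kappa$, so they are holomorphic,
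bounded, and bounded away from zero on $D$. It therefore suffices to extend
$\int_AK_U(x,x;t)\,dA$, where $U$ is $R$ or $W_\gamma$ and $A\subset U$ is a
fixed open set.

Let $\Delta_0$ be the Euclidean Dirichlet Laplacian of $U$. Comparison with a
square containing $U$ shows that its eigenvalues satisfy $\lambda_j\ge cj$ with
$c>0$. Let $\Gamma$ consist of the two rays $\arg z=\pm\pi/4$, traversed
upwards. For $z\in\Gamma$ we have
$|\lambda_j-z|\ge\max(\lambda_j,|z|)/\sqrt2$. Hence $G_z:=(\Delta_0-z)^{-1}$
satisfies, in the operator and Hilbert--Schmidt norms,
\[
\|zG_z\|\le\sqrt2,\qquad\|G_z\|_{\mathrm{HS}}^2\le2\sum_j\lambda_j^{-2}<\infty .
\]
Since $\|z(w_\kappa-1)G_z\|\le\sqrt2/2<1$, the Neumann series
\[
(\Delta_0-zw_\kappa)^{-1}=G_z\sum_{n=0}^\infty\bigl(z(w_\kappa-1)G_z\bigr)^n
\]
converges and is bounded in the Hilbert--Schmidt norm, uniformly for
$\kappa\in D$ and $z\in\Gamma$. Consequently
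\[
E_\kappa(t):=\frac1{2\pi i}\int_\Gamma
e^{-tz}(\Delta_0-zw_\kappa)^{-1}w_\kappa\,dz
\]
is a holomorphic function of $\kappa$ with values in the Hilbert--Schmidt
operators, and $\|E_\kappa(t)\|_{\mathrm{HS}}\le C/t$. So
$\Tr\bigl(1_AE_\kappa(t/2)^2\bigr)$ is admissible.

Now let $\kappa$ be real. The Dirichlet integral is conformally invariant, so
the Dirichlet Laplacian of the metric is $\Delta_\kappa=w_\kappa^{-1}\Delta_0$,
with the same domain as $\Delta_0$. Its spectrum is positive and its resolvent
is $(\Delta_0-zw_\kappa)^{-1}w_\kappa$. Cauchy's formula gives
$E_\kappa(t)=e^{-t\Delta_\kappa}$. Traces do not change when the inner product
is replaced by an equivalent one, so
\[
\Tr\bigl(1_AE_\kappa(t/2)^2\bigr)=\Tr\bigl(1_Ae^{-t\Delta_\kappa}\bigr)
=\int_AK_U(x,x;t)\,dA.\qedhere
\]
\end{proof}

\subsection{Decomposition of the heat trace}\label{sec:decomp}

Call a polygon \emph{large} if $|\kappa|<\varepsilon$ and the discs of radius
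$3$ about its vertices are embedded, are pairwise disjoint, and meet
$\partial\Omega$ only in radii. Every polygon becomes large when the metric is
multiplied by a sufficiently large constant.

\begin{lemma}\label{lem:decomp}
For every large polygon,
$Z_\Omega\approx|\Omega|\,a+|\partial\Omega|\,b+\sum_{i=1}^Mv_{\gamma_i}$.
\end{lemma}

\begin{proof}
We integrate $K_\Omega(x,x;t)-a$ over $\Omega$. The points of $\Omega$ at
distance less than $r$ from a vertex form $M$ disjoint sectors, isometric to
$S_{\gamma_1},\dots,S_{\gamma_M}$. The concentric sectors of radius $r'$ are
isometric to the $W_{\gamma_i}$, and they are the components of the
intersection of $\Omega$ with the discs of radius $r'$. By
Lemma~\ref{lem:local} with $\delta=r'-r$, the $i$-th sector contributes
$\approx J_{\gamma_i}$.

Let $\Omega'$ be the rest of $\Omega$. By compactness there is
$\delta\in(0,\frac14)$ with the following property: if $d(x,\Omega)\le1$ and
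$x$ has distance at least $r$ from all vertices, then $B_\delta(x)$ is an
embedded convex disc which meets $\partial\Omega$ in at most one chord. For a
half-plane or hemisphere $H\subset M_\kappa$, symmetry shows that
$K_H(x,x;t)-a$ is a function $h_t(\rho)$ of $\rho=d(x,\partial H)$. We apply
Lemma~\ref{lem:local}, comparing with the points of $H$ and of $R_0$
respectively. Uniformly for $x\in\Omega'$, and with
$\rho=d(x,\partial\Omega)$, we get
\begin{equation}\label{eq:layer}
K_\Omega(x,x;t)-a\approx
\begin{cases}h_t(\rho),&\rho<\delta,\\ 0,&\rho\ge\delta.\end{cases}
\end{equation}
The same holds for $K_R$ on $R_1$ and for $K_{W_\pi}$ on $S_\pi$. Integrating
over the level curves of $\rho$ gives
\[
b\approx\int_0^\delta h_t(\rho)\,\ell_1(\rho)\,d\rho,\qquad
J_\pi\approx\int_0^\delta h_t(\rho)\,\ell_2(\rho)\,d\rho .
\]
Here $\ell_1(\rho)$ is the length of the parallel curve at distance $\rho$ over
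a geodesic segment of length $1$, and $\ell_2(\rho)$ is the length of the
parallel to the diameter inside the half-disc $S_\pi$.

In $\Omega'$, the level set at height $\rho<\delta$ is obtained as follows. Draw
the parallel over every edge, on each side on which $\Omega$ lies. These curves
have total length $|\partial\Omega|\,\ell_1(\rho)$, and they have $2M$ ends, two
for each angle. At each end remove the piece at distance less than $r$ from the
vertex, which has length $\ell_2(\rho)/2$. By the choice of $\delta$, what
remains covers the level set exactly once. So \eqref{eq:layer} gives
\[
\int_{\Omega'}\bigl(K_\Omega(x,x;t)-a\bigr)\,dA
\approx\int_0^\delta h_t\cdot\bigl(|\partial\Omega|\,\ell_1-M\ell_2\bigr)\,d\rho
\approx|\partial\Omega|\,b-MJ_\pi .
\]
Adding the $M$ sectors proves the lemma.
\end{proof}

\subsection{Heat trace of a spherical lune}\label{sec:lune}

For $\gamma\in(0,2\pi]$, let $L_\gamma:=\{0<\rho<\pi,\ 0<\alpha<\gamma\}$ in
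polar coordinates $(\rho,\alpha)$ on the unit sphere $\mathbb S^2$.

\begin{lemma}\label{lem:lune}
We have
\begin{align}
e^{-t/4}Z_{\mathbb S^2}(t)&\sim
\frac1t\sum_{k=0}^\infty\frac{B_{2k}(\frac12)}{k!}(-t)^k,\label{eq:sphere}\\
e^{-t/4}\Bigl(Z_{L_\gamma}(t)-\frac\gamma{2\pi}Z_{\mathbb S^2}(t)\Bigr)&\sim
-\frac{\sqrt\pi}{4\sqrt t}+2\sum_{k=0}^\infty c_k(\gamma)(-t)^k.\label{eq:lune}
\end{align}
\end{lemma}

\begin{proof}
We first recall the spectrum of $L_\gamma$. Consider the functions
$\sin(\mu\alpha)\,(\sin\rho)^\mu\,p(\cos\rho)$, where $\mu=m\pi/\gamma$ with an
integer $m\ge1$ and $p$ is a polynomial. They have finite energy and vanish
continuously on the boundary, so they lie in $H^1_0(L_\gamma)$. Their span is
dense in $L^2(L_\gamma)$, by the completeness of the sines and the Weierstrass
theorem. With $\xi=\cos\rho$, the Laplacian acts on them by
\[
p\mapsto-(1-\xi^2)p''+2(\mu+1)\xi p'+\mu(\mu+1)p .
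\]
In the basis $\xi^n$, $n\ge0$, this map is triangular with the distinct diagonal
entries $(\mu+n)(\mu+n+1)$. Hence the eigenvalues of $L_\gamma$, listed with
multiplicity, are $\omega^2-\frac14$ with $\omega=m\pi/\gamma+n+\frac12$,
$m\ge1$, $n\ge0$. Those of $\mathbb S^2$ are $\omega^2-\frac14$ with
$\omega=n+\frac12$, repeated $2n+1$ times.

We now apply Lemma~\ref{lem:gauss}. By the definition of the Bernoulli
polynomials, for small $u$,
\[
\beta(u):=\frac1{2\sinh\frac u2}
=\sum_{k=0}^\infty\frac{B_{2k}(\frac12)}{(2k)!}u^{2k-1},\qquad
\frac12\coth\frac u2=\sum_{j=0}^\infty\frac{B_{2j}}{(2j)!}u^{2j-1}.
\]
Since $\sum_{n\ge0}e^{-(n+1/2)u}=\beta(u)$, the sums $\sum e^{-\omega u}$ for the
sphere and the lune are
\[
P_{\mathbb S^2}(u)=-2\beta'(u)=\beta(u)\coth\frac u2,\qquad
P_{L_\gamma}(u)=\frac{\beta(u)}{e^{\pi u/\gamma}-1}
=\frac{\beta(u)}2\Bigl(\coth\frac{\pi u}{2\gamma}-1\Bigr).
\]
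The function $-2\beta'$ is even, and its coefficient of $u^{2k-2}$ is
$-2(2k-1)B_{2k}(\frac12)/(2k)!$. This gives \eqref{eq:sphere}. Next,
\[
P_{L_\gamma}(u)-\frac\gamma{2\pi}P_{\mathbb S^2}(u)
=-\frac{\beta(u)}2+\beta(u)\sum_{j=1}^\infty\frac{B_{2j}}{(2j)!}\cdot
\frac{\pi^{2j}-\gamma^{2j}}{\pi\gamma^{2j-1}}\,u^{2j-1}.
\]
The first term is odd with residue $-\frac12$, so it contributes only
$-\sqrt\pi/(4\sqrt t)$. The second is an even power series. By \eqref{eq:ck},
its coefficient of $u^{2k}$ is
\[
\frac{4\,(k+1)!\,(2k+1)}{(2k+2)!}\,c_k(\gamma)=\frac{k!}{(2k)!}\cdot2c_k(\gamma).
\]
This gives \eqref{eq:lune}.
\end{proof}

\subsection{Polygons of constant curvature}

\begin{theorem}\label{thm:main}
Let $\Omega$ be a polygon of curvature $\kappa\in\mathbb R$ with angles
$\gamma_1,\dots,\gamma_M\in(0,2\pi]$, where $M\ge0$. Then the expansion
\eqref{eq:main} holds as $t\searrow0$.
\end{theorem}

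\begin{proof}
Multiplying the metric by $c>0$ has the same effect on both sides of
\eqref{eq:main} as replacing $t$ by $t/c$. We may therefore assume that $\Omega$
is large. By Lemma~\ref{lem:decomp} it suffices to prove, for
$\kappa\in(-\varepsilon,\varepsilon)$, that
\begin{equation}\label{eq:abv}
a\sim\frac{e^{\kappa t/4}}{4\pi t}\sum_{k=0}^\infty
\frac{B_{2k}(\frac12)}{k!}(-\kappa t)^k,\qquad
b\sim-\frac{e^{\kappa t/4}}{8\sqrt{\pi t}},\qquad
v_\gamma\sim e^{\kappa t/4}\sum_{k=0}^\infty c_k(\gamma)(-\kappa t)^k,
\end{equation}
where $e^{\kappa t/4}$ stands for its power series.

First let $0<\kappa<\varepsilon$. The sphere $M_\kappa$ and its lunes are large
polygons, since the poles are at distance $\pi/\sqrt\kappa>6$. For them
Lemma~\ref{lem:decomp} reads
\[
Z_{\mathbb S^2}(\kappa t)\approx\frac{4\pi}\kappa\,a,\qquad
Z_{L_\gamma}(\kappa t)\approx
\frac{2\gamma}\kappa\,a+\frac{2\pi}{\sqrt\kappa}\,b+2v_\gamma .
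\]
Thus \eqref{eq:sphere} gives the expansion of $a$, and \eqref{eq:lune} gives
\[
\frac{2\pi}{\sqrt\kappa}\,b+2v_\gamma\sim e^{\kappa t/4}
\Bigl(-\frac{\sqrt\pi}{4\sqrt{\kappa t}}
+2\sum_{k=0}^\infty c_k(\gamma)(-\kappa t)^k\Bigr).
\]
Since $v_\pi=0$ and $c_k(\pi)=0$, the case $\gamma=\pi$ yields the expansion of
$b$. Subtracting it yields that of $v_\gamma$. So \eqref{eq:abv} holds for
$0<\kappa<\varepsilon$.

The left-hand sides in \eqref{eq:abv} are admissible by Lemma~\ref{lem:holo},
and the coefficients on the right are polynomials in $\kappa$. By
Lemma~\ref{lem:cont}, \eqref{eq:abv} also holds for
$-\varepsilon<\kappa\le0$.
\end{proof}

Multiplying \eqref{eq:main} by the series of $e^{\kappa t/4}$ gives
\cite[Corollary~3.37]{Ucar}. For $\kappa=-1$ we obtain
\cite[Theorem~3.32]{Ucar} in its original form.

\begin{corollary}\label{cor:hyp}
For every hyperbolic polygon $\Omega$ with angles
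$\gamma_1,\dots,\gamma_M\in(0,2\pi]$,
\[
Z_\Omega(t)\sim\frac{|\Omega|}{4\pi t}-\frac{|\partial\Omega|}{8\sqrt{\pi t}}
+\sum_{k=0}^\infty\bigl(i_k+b_kt^{1/2}+\nu_k\bigr)t^k,
\]
where, with $c_\ell(\gamma)$ as in \eqref{eq:ck},
\begin{gather*}
i_k=\frac{|\Omega|}{4\pi\,(k+1)!}\sum_{\ell=0}^{k+1}\binom{k+1}\ell
\Bigl(-\frac14\Bigr)^{k+1-\ell}B_{2\ell}\Bigl(\frac12\Bigr),\\
b_k=\frac{(-1)^k\,|\partial\Omega|}{2\sqrt\pi\,4^{k+2}\,(k+1)!},\qquad
\nu_k=\sum_{i=1}^M\sum_{\ell=0}^k\frac{(-1/4)^{k-\ell}}{(k-\ell)!}\,
c_\ell(\gamma_i).
\end{gather*}
\end{corollary}

\end{document}
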